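\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\hp}{h_{\mathbb P}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title{The mean height of plane trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the arithmetic size of dessins d'enfant of genus zero with one face. In every passport with $d$ edges, the mean Weil height is at most $3(\log d+2)^2$, and the order $(\log d)^2$ cannot be lowered. The general bounds in the literature grow at least like a power of $d$. The proof realises a passport as a reduced complete intersection, and it extends to polynomials with any number of prescribed critical values.
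\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{dessin d'enfant} is a combinatorial description of a Belyi map, that is, a cover of $\mathbb P^1$ branched only over $0$, $1$ and $\infty$. Do and Norbury \cite{DN} count the dessins of genus $g$ with $n$ faces of degrees $\mu_1,\ldots,\mu_n$, each with weight $1/|\Aut|$. They show that the resulting numbers $B_{g,n}(\mu_1,\ldots,\mu_n)$ obey topological recursion on the curve $xy^2-xy+1=0$. The curve itself comes from the count of bicoloured plane trees with $d$ edges,
\[
B_{0,1}(d)=\frac{1}{d(d+1)}\binom{2d}{d}.
\]
Belyi maps are defined over $\Qbar$, so each of these numbers is the degree of a zero-dimensional stack over $\mathbb Q$. The arithmetic companion of the degree is the height, which measures how many digits are needed to write the points down. In this paper, we estimate the height in the case of trees.

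Much less is known about heights of Belyi maps than about their number. The effective Riemann existence theorem of Bilu and Strambi \cite{BS} gives bounds that are superexponential in the degree $d$. Javanpeykar \cite{Jav} proved that a curve of genus $g\geq1$ with a Belyi map of degree $d$ has Faltings height at most $13\cdot10^6\,g\,d^5$. Applied to the double cover branched at $\infty$ and at three vertices of a tree, this bounds the height of their cross-ratio by $O(d^5)$. Such bounds matter in practice, since the height dictates the precision needed to recognise a Belyi map from a numerical approximation \cite{SV}. We show that the truth is exponentially smaller on average, whatever the valencies of the tree.

A bicoloured plane tree $T$ with $d$ edges corresponds to a \emph{Shabat polynomial}. This is a polynomial $P\in\Qbar[z]$ of degree $d$ with no critical values other than $0$ and $1$, taken up to affine changes of $z$ \cite{LZ}. The black and white vertices are the points of $P^{-1}(0)$ and $P^{-1}(1)$, and their valencies are their multiplicities. The \emph{passport} of $T$ is the pair of partitions of $d$ formed by the black and the white valencies. We write $T\in\pi$ if $T$ has passport $\pi$, and we always assume $d\geq2$.

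\begin{definition}
Let $S$ be a finite subset of a number field $K$ with at least two elements. Its \emph{height} is
\[
h(S)=\sum_{\pp}n_\pp\log\diam_\pp S,
\]
where $\pp$ runs over the places of $K$, the absolute value $|\cdot|_\pp$ extends a standard one on $\mathbb Q$, and $n_\pp=[K_\pp:\mathbb Q_\pp]/[K:\mathbb Q]$. The height $h(T)$ of a tree is the height of its set of vertices.
\end{definition}

Thus $h(S)$ is the absolute logarithmic Weil height of the projective point formed by all differences of elements of $S$. It is non-negative, and is unchanged by affine maps and by Galois conjugation. If we place two vertices of $T$ at $0$ and $1$, then every other vertex is an algebraic number of Weil height at most $h(T)$.

\begin{theorem}\label{th:main}
For every passport $\pi$ of plane trees with $d$ edges,
\[
\sum_{T\in\pi}\frac{h(T)}{|\Aut T|}\;\leq\;3(\log d+2)^2\sum_{T\in\pi}\frac{1}{|\Aut T|}.
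\]
In particular, the sum of $h(T)/|\Aut T|$ over all trees with $d$ edges is at most $3(\log d+2)^2B_{0,1}(d)$.
\end{theorem}

There is no genericity assumption on the passport. The order of growth is the correct one.

\begin{theorem}\label{th:sharp}
For every sufficiently large odd $d$, there is a passport with $d$ edges that contains a single tree $T$, and $h(T)\geq\frac16(\log d)^2$.
\end{theorem}

The Galois group of $\Qbar$ preserves passports, heights and orders of automorphism groups. Since heights are non-negative, Theorem~\ref{th:main} has the following immediate consequences, in which proportions are measured with the weight $1/|\Aut T|$.

\begin{corollary}
Let $\pi$ be a passport of plane trees with $d$ edges, and let $0<\varepsilon\leq1$.
\begin{enumerate}
\item All but a proportion $\varepsilon$ of the trees in $\pi$ have height at most $3(\log d+2)^2/\varepsilon$.
\item If the Galois orbit of $T$ makes up a proportion $\varepsilon$ of $\pi$, then $h(T)\leq3(\log d+2)^2/\varepsilon$.
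\item If $\pi$ is a single Galois orbit, then every $T\in\pi$ satisfies $d\geq\exp\big(\sqrt{h(T)/3}-2\big)$.
\end{enumerate}
\end{corollary}

For generic Belyi maps, computations suggest that a passport is often a single orbit \cite[Section 7]{SV}. Part (3) says that such a passport can produce a number of large height only when its degree is superpolynomial in that height. Equivalently, a tree of large height forces its passport to split. See \cite{Sin} for a recent study of other mechanisms that split passports.

Theorem~\ref{th:main} is the case $r=2$ of a result on Hurwitz problems for polynomials. Fix $r\geq2$ and distinct numbers $v_1,\ldots,v_r\in\Qbar$. For each $i$, fix a partition $(a_{i1},\ldots,a_{is_i})$ of $d$, subject to the Riemann--Hurwitz condition
\begin{equation}\label{RH}
\sum_{i=1}^r(d-s_i)=d-1.
\end{equation}
Let $\mathcal H$ be the set of polynomials of degree $d$ that have the $i$th partition as ramification profile over $v_i$, up to affine changes of $z$. Put $V=\{v_1,\ldots,v_r\}$, and for $P\in\mathcal H$ put $h(P)=h(P^{-1}V)$.

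\begin{theorem}\label{th:general}
Every $P\in\mathcal H$ satisfies $h(P)\geq h(V)/d$. The mean of $h(P)$ over $\mathcal H$, with weight $1/|\Aut P|$, is at most
\[
\frac{h(V)}{d}+\frac{3r}{2}(\log d+2)^2.
\]
\end{theorem}

The proof has two main steps. The first is to cut out $\mathcal H$ by exactly as many equations as there are unknowns, with no extraneous solutions. The equations come from the differentiation trick of Atkin and Swinnerton-Dyer \cite{ASD,SV}. Their B\'ezout number is the cactus formula of Goulden and Jackson \cite{GJ}, which for trees is due to Tutte \cite{Tut}. Lando and Zvonkine \cite{LZv} obtained that formula from the degree of another quasi-homogeneous map, the Lyashko--Looijenga map. The complete intersection used here may well be known to specialists, although we know of no reference for it.

The second step is an arithmetic B\'ezout inequality of a standard type \cite{BGS,DKS,Som}. Estimating the equations by the size of their coefficients would only give a bound linear in $d$. However, each equation may be changed modulo the earlier ones. We replace it by a coefficient of a formal logarithm, which is of size polynomial in $d$ on the unit polydisc. The equation of degree $k$ then costs $O(\frac1k\log d)$, and the harmonic sum supplies the second logarithm.

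Our results have three limitations. They concern only the case $(g,n)=(0,1)$, and we do not obtain a recursion for heights in higher genus. The upper bound is for a mean, and we cannot prove it for each individual tree. Finally, the constants in Theorems~\ref{th:main} and~\ref{th:sharp} do not match.

\section{Heights and resultants}

For a non-zero vector $\xi$ with algebraic coordinates, write $\|\xi\|_\pp=\max_j|\xi_j|_\pp$ and let $\hp(\xi)=\sum_\pp n_\pp\log\|\xi\|_\pp$ be its projective height. If $0\in S$ and $\xi$ lists the remaining elements of $S$, then
\begin{equation}\label{compare}
\hp(\xi)\leq h(S)\leq\hp(\xi)+\log2.
\end{equation}
For a complex polynomial $f$, let $\|f\|$ denote the maximum of $|f|$ on the closed unit polydisc.

\subsection{The resultant}

Let $f_0,\ldots,f_M$ be forms in $x_0,\ldots,x_M$ of positive degrees $d_0,\ldots,d_M$. We use three classical properties of their resultant \cite{Jou}, \cite[Chapter 3]{CLO}.
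\begin{enumerate}
\item[(R1)] It is a polynomial over $\mathbb Z$ in the coefficients of the forms, homogeneous of degree $\prod_{l\neq k}d_l$ in those of $f_k$. It vanishes exactly when the forms have a common non-trivial zero, and $\Res(x_0^{d_0},\ldots,x_M^{d_M})=1$.
\item[(R2)] It is unchanged if we add to $f_k$ a form of degree $d_k$ in the ideal generated by the other forms.
\item[(R3)] Suppose that the restrictions $\bar f_1,\ldots,\bar f_M$ to $x_0=0$ have no common non-trivial zero. Then $f_1(1,\xi)=\cdots=f_M(1,\xi)=0$ has $d_1\cdots d_M$ solutions $\xi$, counted with multiplicity. For every linear form $\Lambda$, we have the Poisson formula
\[
\Res(\Lambda,f_1,\ldots,f_M)=\pm\Res(\bar f_1,\ldots,\bar f_M)\prod_\xi\Lambda(1,\xi).
\]
\end{enumerate}

The following Hadamard inequality belongs to the circle of results in \cite{DKS,Som}. We need it for the maximum norm rather than a norm on coefficients, so we include a proof.

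\begin{proposition}\label{hadamard}
For complex forms, $|\Res(f_0,\ldots,f_M)|\leq\prod_k\|f_k\|^{\prod_{l\neq k}d_l}$.
\end{proposition}

\begin{proof}
We may assume that the resultant is non-zero and, by homogeneity, that $\|f_k\|=1$ for all $k$. Consider the polynomial
\[
q(\lambda)=\Res(x_0^{d_0}-\lambda f_0,\ldots,x_M^{d_M}-\lambda f_M).
\]
By (R1), it has constant term $1$ and leading coefficient $\pm\Res(f_0,\ldots,f_M)$. If $q(\lambda)=0$, then the forms have a common zero $x$ with $\max_j|x_j|=1$. Choosing $k$ with $|x_k|=1$ gives $1=|\lambda f_k(x)|\leq|\lambda|$. So all roots of $q$ have modulus at least $1$, and its leading coefficient has modulus at most $1$.
\end{proof}

\subsection{The mean height of a fibre}

\begin{proposition}\label{fibre}
Let $F_1,\ldots,F_m,G_1,\ldots,G_{M-m}$ be forms over $\mathbb Z$ in $x_1,\ldots,x_M$ with no common non-trivial zero. Suppose that $F_j$ has degree $k_j\geq1$ and that each $G_i$ has degree $d$. Let $\widetilde F_j$ be a complex form of degree $k_j$ that is congruent to $F_j$ modulo $(F_1,\ldots,F_{j-1})$.

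For non-zero $w\in\Qbar^{M-m}$, the system $F=0$, $G=w$ has $D=k_1\cdots k_m\,d^{M-m}$ solutions $\xi$, counted with multiplicity, and
\[
\frac1D\sum_\xi\hp(\xi)\leq\frac{\hp(w)}{d}+A,
\]
where
\[
A=\sum_j\frac{\log\|\widetilde F_j\|}{k_j}+\sum_i\frac{\log(1+\|G_i\|)}{d}+\log(M+1).
\]
\end{proposition}

\begin{proof}
The resultant $R=\Res(F,G)$ is a non-zero integer. The number of solutions is given by (R3), and none of them is zero since $w\neq0$. Work in a number field containing all the solutions and a $d$th root of each $w_i$.

Fix a place $\pp$. Choose $\kappa$ such that $\kappa^d$ is a coordinate of $w$ of largest absolute value at $\pp$, and put $w'=w/\kappa^d$. Then $\|w'\|_\pp=1$, and the solutions of $F=0$, $G=w'$ are the vectors $\xi/\kappa$. By (R3),
\begin{equation}\label{poisson}
\Psi(\Lambda):=\Res(\Lambda,\,F,\,G-w'x_0^d)=\pm R\prod_\xi\Lambda(1,\xi/\kappa).
\end{equation}
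We regard $\Psi$ as a polynomial in the $M+1$ coefficients of $\Lambda$.

If $\pp$ is non-archimedean, then $\Psi$ has $\pp$-integral coefficients by (R1). Gauss's lemma applied to \eqref{poisson} gives
\[
\log|R|_\pp+\sum_\xi\log\|\xi/\kappa\|_\pp\leq0.
\]

If $\pp$ is archimedean, embed the field in $\mathbb C$ accordingly, and average $\log|\Psi(\Lambda)|$ over all $\Lambda$ whose coefficients have modulus $1$. By Jensen's formula in a single coefficient, the average of $\log|\Lambda(1,\xi/\kappa)|$ is at least $\log\|\xi/\kappa\|_\pp$. On the other hand, (R2) allows us to replace $F_j$ by $\widetilde F_j$ in the definition of $\Psi$, for $j=m,m-1,\ldots,1$ in turn. Since $\|\Lambda\|\leq M+1$ and $\|G_i-w_i'x_0^d\|\leq1+\|G_i\|$, Proposition~\ref{hadamard} gives $\log|\Psi(\Lambda)|\leq DA$. Hence
\[
\log|R|_\pp+\sum_\xi\log\|\xi/\kappa\|_\pp\leq DA.
\]

At every place, $\log\|\xi/\kappa\|_\pp=\log\|\xi\|_\pp-\frac1d\log\|w\|_\pp$. Now add the inequalities with the weights $n_\pp$. The terms involving $R$ cancel by the product formula, and the archimedean weights sum to $1$.
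\end{proof}

\section{Enumerating polynomials}

\subsection{The equations}

We return to the data of Theorem~\ref{th:general}. Introduce an unknown $x_{ij}$ for each part $a_{ij}$, and remove the freedom of translation by setting $x_{11}=0$. By \eqref{RH}, the number of remaining unknowns is
\[
M=\sum_is_i-1=(r-1)d.
\]
Define the following polynomials in $z$.
\[
P_i=\prod_{j}(z-x_{ij})^{a_{ij}}\qquad C_i=\prod_j(z-x_{ij})^{a_{ij}-1}\qquad E_i=\frac{P_i'}{C_i}\qquad D_i=\prod_{l\neq i}C_l
\]
The polynomial $E_i$ has degree $s_i-1$ and leading coefficient $d$. By \eqref{RH}, the monic polynomial $D_i$ also has degree $s_i-1$. We may therefore write
\begin{equation}\label{defF}
E_i-dD_i=\sum_{k=1}^{s_i-1}F_{ik}\,z^{s_i-1-k},
\end{equation}
where $F_{ik}$ is a form of degree $k$ over $\mathbb Z$ in the unknowns. For $2\leq i\leq r$, put
\[
G_i=P_1(0)-P_i(0)=-P_i(0)\qquad\text{and}\qquad w_i=v_i-v_1.
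\]
Each $G_i$ is a monomial of degree $d$, up to sign. The total number of forms $F_{ik}$ and $G_i$ is $\sum_i(s_i-1)+r-1=M$.

\subsection{A complete intersection}

\begin{proposition}\label{ci}
\leavevmode
\begin{enumerate}
\item The forms $F_{ik}$ and $G_i$ have no common non-trivial zero.
\item The solutions of $F=0$, $G=w$ are exactly the tuples of distinct points $x_{ij}$, with $x_{11}=0$, for which there is a monic polynomial $P$ with $P-v_i=P_i$ for all $i$.
\item Each of these solutions is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplying \eqref{defF} by $C_i$ shows that $F=0$ is equivalent to
\begin{equation}\label{deriv}
P_1'=P_2'=\cdots=P_r'=d\,C_1C_2\cdots C_r.
\end{equation}
In that case, $P_i=P_1-G_i$ for $i\geq2$.

(1) If also $G=0$, then all the $P_i$ are equal. By \eqref{deriv}, every root of $P_1'$ is a root of $P_1$. If $P_1$ has $m$ distinct roots, then these account for exactly $d-m$ roots of $P_1'$, so $m=1$. Since $x_{11}=0$, we have $P_i=z^d$ for all $i$, and all the unknowns vanish.

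(2) If $G=w$, then $P=P_1+v_1$ satisfies $P-v_i=P_i$. The $v_i$ are distinct, so $x_{ij}\neq x_{lj'}$ whenever $i\neq l$. Suppose that exactly $m$ of the points $x_{i1},\ldots,x_{is_i}$ coincide at some point, and let $a$ be the sum of their multiplicities. Then $P_i'$ vanishes there to order $a-1$, while $C_1\cdots C_r$ vanishes to order $a-m$. So $m=1$, and all the points are distinct.

Conversely, given such a polynomial $P$, the pairwise coprime polynomials $C_i$ divide $P'$. Their degrees sum to $d-1$, so \eqref{deriv} holds. Evaluating at $z=0$ gives $G=w$.

(3) Let $(\dot x_{ij})$, with $\dot x_{11}=0$, lie in the kernel of the Jacobian matrix at a solution. The identities $P_i=P_1-w_i$ then hold to first order. So the variation
\[
\dot P=-P_i\sum_j\frac{a_{ij}\,\dot x_{ij}}{z-x_{ij}}
\]
is independent of $i$. It has degree at most $d-1$ and is divisible by every $C_i$. Hence $\dot P=-\gamma P'$ for some constant $\gamma$. Comparing residues of $\dot P/P_i$ gives $\dot x_{ij}=\gamma$ for all $i$ and $j$. Finally, $\gamma=\dot x_{11}=0$.
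\end{proof}

Call an element of $\mathcal H$ \emph{labelled} if the points over each $v_i$ have been numbered so that the $j$th has multiplicity $a_{ij}$. Let $\nu$ be the number of permutations of the pairs $(i,j)$ that preserve both $i$ and $a_{ij}$. An affine map fixing two points is the identity, so each $P\in\mathcal H$ has $\nu/|\Aut P|$ inequivalent labellings. A labelled polynomial can be made monic with $x_{11}=0$ in $d$ ways, which differ by $d$th roots of unity and give distinct solutions. We have proved the following.

\begin{corollary}\label{weights}
Each $P\in\mathcal H$ corresponds to exactly $d\nu/|\Aut P|$ solutions of $F=0$, $G=w$. Thus the mean of a function on $\mathcal H$ with weight $1/|\Aut P|$ equals its mean over the solutions.
\end{corollary}

Since the number of solutions is $d^{r-1}\prod_i(s_i-1)!$, we also recover the formula of Goulden and Jackson \cite{GJ}.
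\[
\sum_{P\in\mathcal H}\frac1{|\Aut P|}=\frac{d^{r-2}}{\nu}\prod_{i=1}^r(s_i-1)!
\]

\begin{example}
For the passport with black valencies $(3,2,1)$ and white valencies $(2,2,1,1)$, the equations have degrees $1,2$ and $1,2,3$ and $6$. There are $72$ solutions, and $d\nu=24$. These give the three trees in the passport.
\end{example}

\section{Proof of the height bound}

\subsection{Logarithmic form of the equations}

For a polynomial $Q$ of degree $m$, write $Q^*(u)=u^mQ(1/u)$. Then $E_i^*(0)=d$ and $D_i^*(0)=1$, so we may define forms $\widetilde F_{ik}$ of degree $k$ over $\mathbb Q$ by the formal expansion
\[
d\,\log\frac{E_i^*(u)}{d\,D_i^*(u)}=\sum_{k\geq1}\widetilde F_{ik}\,u^k.
\]

\begin{proposition}\label{logform}
For $1\leq k\leq s_i-1$, we have
\[
\widetilde F_{ik}\equiv F_{ik}\pmod{F_{i1},\ldots,F_{i,k-1}}\qquad\text{and}\qquad\|\widetilde F_{ik}\|\leq\frac{6d^2}{k}.
\]
\end{proposition}

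\begin{proof}
By \eqref{defF}, we have $E_i^*/(dD_i^*)=1+\sum_kF_{ik}u^k/(dD_i^*)$. The congruence follows on expanding the logarithm.

For the estimate, suppose that all the unknowns lie in the closed unit disc. We have
\begin{equation}\label{three}
\log\frac{E_i^*}{dD_i^*}=\log\rho(u)+\sum_j\log(1-x_{ij}u)-\sum_{l\neq i}\sum_j(a_{lj}-1)\log(1-x_{lj}u),
\end{equation}
where
\[
\rho(u)=\sum_j\frac{a_{ij}}{d}\,\frac1{1-x_{ij}u}.
\]
The two sums in \eqref{three} have total weight $s_i+(s_i-1)$. So their contribution to the coefficient of $u^k$ has modulus less than $2d/k$.

For $|u|<1$, each term $1/(1-x_{ij}u)$ has positive real part, and $\rho(u)$ is a convex combination of these terms. Hence $\log\rho=\sum_{k\geq1}c_ku^k$ is holomorphic in the unit disc, with imaginary part bounded by $\pi/2$. For $0<t<1$,
\[
|c_k|\,t^k=\frac1\pi\left|\int_0^{2\pi}\operatorname{Im}\log\rho(te^{\sqrt{-1}\,\theta})\;e^{-\sqrt{-1}\,k\theta}\,\mathrm d\theta\right|\leq\pi.
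\]
Letting $t\to1$ gives $|c_k|\leq\pi$. Therefore $|\widetilde F_{ik}|\leq d(\pi+2d/k)\leq6d^2/k$, since $k<d$.
\end{proof}

\subsection{Summing the contributions}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Take $P\in\mathcal H$ to be monic. For $i\neq l$, we have
\[
v_l-v_i=P_i(x_{l1})=\prod_j(x_{l1}-x_{ij})^{a_{ij}}.
\]
Hence, at every place,
\begin{equation}\label{local}
\diam_\pp V\leq(\diam_\pp P^{-1}V)^d.
\end{equation}
This proves the lower bound.

For the upper bound, order the forms $F_{ik}$ lexicographically. Propositions~\ref{ci} and~\ref{logform} allow us to apply Proposition~\ref{fibre}, with $\|G_i\|=1$ and $M+1\leq rd$. By \eqref{compare}, we have $h(P)\leq\hp(\xi)+\log2$ for a solution $\xi$ corresponding to $P$, and $\hp(w)\leq h(V)$. Corollary~\ref{weights} now shows that the mean of $h(P)-h(V)/d$ is at most
\begin{equation}\label{total}
r\sum_{k=1}^{d-1}\frac1k\log\frac{6d^2}{k}+\frac{r\log2}{d}+\log(2rd).
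\end{equation}
Put $L=\log d$. The summand is decreasing in $k$, so
\[
\sum_{k=1}^{d-1}\frac1k\log\frac{6d^2}{k}\leq\log(6d^2)+\int_1^d\frac1t\log\frac{6d^2}{t}\,\mathrm dt=\frac32L^2+(2+\log6)L+\log6.
\]
Since $r\geq2$ and $d\geq2$, the last two terms of \eqref{total} add up to at most $r(\frac12L+2)$. So \eqref{total} is at most $r(\frac32L^2+5L+4)$, which is less than $\frac{3r}2(L+2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:general} with $r=2$ and $V=\{0,1\}$, for which $h(V)=0$. The second statement follows on summing over passports.
\end{proof}

\begin{remark}
Theorem~\ref{th:main} bounds the size of the polynomials that one computes in practice. Take a passport with $s$ black and $t$ white vertices, and fix three labels. As the labelled tree ranges over its $N=(s-1)!\,(t-1)!$ values, let $\alpha$ be the position of the third vertex when the first two are placed at $0$ and $1$. The polynomial $\prod(X-\alpha)$ has rational coefficients. The logarithmic Mahler measure of its primitive integer multiple is the sum of the heights of the numbers $\alpha$. It is therefore at most $3N(\log d+2)^2$.
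\end{remark}

\begin{remark}
For a monic Shabat polynomial, \eqref{local} shows that the vertex set has diameter at least $1$ at every place. So every term in the definition of $h(T)$ is non-negative, and Theorem~\ref{th:main} bounds the mean total contribution of any set of primes.
\end{remark}

\begin{remark}
The argument does not extend directly to dessins with $n\geq2$ faces. In genus zero, the two identities analogous to \eqref{defF} give $n-1$ more equations than there are unknowns. If one discards equations, extraneous solutions enter the B\'ezout number. Proposition~\ref{fibre} then bounds a mean over a larger set.
\end{remark}

\section{The double star}

We now show that both logarithms are needed. Let $d=2a+1$, and consider
\[
P(z)=d\int_0^z(t^2-1)^a\,\mathrm dt=\sum_{i=0}^a(-1)^i\,\frac{d}{d-2i}\binom ai\,z^{d-2i}.
\]
Its only critical points are $\pm1$, with distinct critical values $\pm P(1)$. After an affine change of the target, it is the Shabat polynomial of a tree $T_d$, consisting of two adjacent vertices with $a$ leaves attached to each. Both partitions in its passport equal $(a+1,1,\ldots,1)$, and $T_d$ is the only tree with this passport. Its vertex set $S$ consists of the roots of $P(z)=\pm P(1)$. In particular, $S$ contains $\pm1$ and is stable under both Galois conjugation and $z\mapsto-z$.

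\begin{proposition}\label{star}
For $1\leq i\leq a$, let $m_i$ be the largest divisor of $d-2i$ all of whose prime factors exceed $2i$. Then
\[
h(T_d)\geq\sum_{i=1}^a\frac{\log m_i}{2i}.
\]
\end{proposition}

\begin{proof}
Since $S$ is Galois stable, its diameter at a place depends only on the underlying place of $\mathbb Q$. As $\pm1\in S$, we have $\diam_pS\geq|2|_p$ at every place $p$ of $\mathbb Q$. So the places $2$ and $\infty$ together make a non-negative contribution to $h(T_d)$, as does each odd prime.

Let $p>2i$ be a prime dividing $d-2i$. It is odd, and it divides neither $d$ nor $i!$. For $0\leq j<i$, we have
\[
2(a-j)=(d-2i)+(2i-2j-1)\qquad\text{and}\qquad0<2i-2j-1<p.
\]
So $p$ does not divide $\binom ai$. The coefficient of $z^{d-2i}$ in the monic polynomial $P(z)-P(1)$ therefore has absolute value $|d-2i|_p^{-1}$. This coefficient is the elementary symmetric function of degree $2i$ in the roots, so some root $z$ satisfies $|z|_p\geq|d-2i|_p^{-1/(2i)}$. Since $-z\in S$ and $p$ is odd,
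\[
\log\diam_pS\geq\frac{\operatorname{ord}_p(d-2i)\,\log p}{2i}.
\]
For a given $p$, at most one $i$ satisfies both $2i<p$ and $p\mid d-2i$. Summing over $p$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Put $L=\log d$, and let $I=2^j$ with $j\geq1$ and $8I\leq d$. The numbers $d-2i$, for $I<i\leq2I$, are $I$ consecutive odd integers, each at least $d/2$. For an odd prime $p$, at most $I/p^k+1$ of them are divisible by $p^k$, and none is if $p^k>d$. So $p$ contributes at most $I\frac{\log p}{p-1}+L$ to the logarithm of their product.

By the estimates of Mertens and Chebyshev, the total contribution of the primes $p\leq4I$ is at most $I\log I+O(I)+O(IL/j)$. Every larger prime factor of $d-2i$ is counted in $m_i$. Since $2i\leq4I$, we obtain
\[
\sum_{I<i\leq2I}\frac{\log m_i}{2i}\geq\frac{L-j\log2}{4}-O\!\left(1+\frac Lj\right).
\]
Now sum over $1\leq j\leq L/\log2-3$ and use Proposition~\ref{star}. This gives
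\[
h(T_d)\geq\frac{L^2}{8\log2}-O(L\log L).
\]
The theorem follows because $8\log2<6$.
\end{proof}

We do not know whether every plane tree with $d$ edges has height $O((\log d)^2)$. By Theorem~\ref{th:main}, any sequence of counterexamples would lie in Galois orbits that occupy a vanishing proportion of their passports.

\end{document}
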